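\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\En}{\mathcal E}
\newcommand{\NN}{\mathrm N}
\newcommand{\Sym}{\mathrm{Sym}^2_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\mb}{\medskip\noindent}

\begin{document}

\title[Failure of Nash's theorem in infinite dimension]{Riemannian Hilbert manifolds which are not prox-regular sets: failure of Nash's embedding theorem in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58B20; 53C42; 49J52; 46B85; 34A60}
\keywords{Riemannian Hilbert manifold; Isometric embedding; Prox-regularity; Sweeping process; Coarse embedding}

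\begin{abstract}
We prove that Nash's smooth isometric embedding theorem is false for Riemannian Hilbert manifolds, even locally. The counterexample is an explicit homogeneous Cartan--Hadamard manifold with pinched negative curvature. No open subset of it has an isometric, or conformal, immersion into a Hilbert space with uniformly continuous differential, and none is isometric to a part of a prox-regular set. The same manifold has no uniform and no coarse embedding into a Hilbert space. Local isometric immersions of this kind also fail to exist for generic metrics. The regularity is sharp: every separable Riemannian Hilbert manifold has a $C^1$ isometric embedding into $\ell^2$. As a consequence, sweeping processes on Hilbert manifolds cannot in general be reduced, by a smooth embedding, to sweeping processes in Hilbert spaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some background on sweeping processes and embeddings}

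This paper asks whether Riemannian Hilbert manifolds are more general than the regular subsets of a Hilbert space.

The question arises in the theory of the sweeping process
\begin{equation}\label{sweep}
-\dot x(t)\in \NN(C(t),x(t)),
\end{equation}
where $\NN$ is the proximal normal cone. Moreau \cite{Moreau} solved this inclusion for moving convex sets in a Hilbert space. Convexity was later replaced by prox-regularity; see \cite{CG,ET}, and \cite{GKV,RS} for recent developments. Bernicot and Venel \cite{BV} then carried prox-regularity and the well-posedness of \eqref{sweep} over to Riemannian Hilbert manifolds with locally bounded geometry.

In finite dimension, manifolds give no new geometry. By Nash's theorem \cite{Nash56}, each of them is a smooth submanifold of a Euclidean space, and so it is locally a prox-regular set. In infinite dimension the differential topology is no obstacle either: Eells and Elworthy \cite{EE} proved that a separable Hilbert manifold is diffeomorphic to an open subset of $\ell^2$. Since infinitely many normal directions are available, one could expect Nash's theorem to persist. We are not aware of an earlier proof or counterexample.

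\subsection{Isometric embeddings of Riemannian Hilbert manifolds}

Our main result gives a negative answer, for a manifold which is as regular as one may wish. We write $d$ for the Riemannian distance.

\begin{thm}\label{main}
For every $\eps>0$ there is a real-analytic Riemannian metric $g$ on the separable Hilbert space $H$ such that $M=(H,g)$ is homogeneous, metrically and geodesically complete, has sectional curvatures in $[-4-\eps,-1+\eps]$, and has the following properties. Let $\K$ be any Hilbert space and $U\subset M$ any nonempty open set.
\begin{itemize}
\item[(a)] There is no isometric, or even conformal, immersion $U\to\K$ with uniformly continuous differential. In particular there is none of class $C^2$, or of class $C^{1,\alpha}$ for some $\alpha>0$.
\item[(b)] There is no map $f:U\to\K$ such that
\begin{equation}\label{ratio}
\frac{|f(p)-f(p')|}{d(p,p')}\longrightarrow 1\quad\text{uniformly as } d(p,p')\to0 .
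\end{equation}
In particular $(U,d)$ is not isometric to a subset of a prox-regular set of $\K$, the latter being endowed with its length distance.
\item[(c)] For every map $F:M\to\K$ and all $R,\delta>0$,
$$\inf_{d(p,p')=R}|F(p)-F(p')|\ \le\ 50\sup_{d(p,p')\le\delta}|F(p)-F(p')| .$$
In particular $M$ has no uniform and no coarse embedding into $\K$.
\end{itemize}
\end{thm}

The metric is given by formula \eqref{metric} below. In (a), uniform continuity cannot be weakened to continuity.

\begin{thm}\label{cone}
Every separable Riemannian Hilbert manifold has a $C^1$ isometric embedding into $\ell^2$.
\end{thm}

The local obstruction is also the typical situation. Let $\mathcal F$ be the Fr\'echet space of smooth fields of bounded quadratic forms on $H$ which are bounded together with each of their derivatives. Let $\mathcal G\subset\mathcal F$ be the open set of uniformly positive definite fields.

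\begin{thm}\label{generic}
There is a dense $G_\delta$ subset of $\mathcal G$ whose elements satisfy {\rm(b)}, and {\rm(a)} for isometric immersions, for every $U$ and every $\K$.
\end{thm}

Let us describe the idea behind (a) and (b). Let $b$ be the second fundamental form of an immersion and $P$ an orthogonal complex structure on a finite-dimensional tangent subspace. By the Gauss equation, the scalar product of $b$ with $b(P\cdot,P\cdot)$ depends only on the metric. Our metric is built from infinitely many anticommuting complex structures $J_a$. The products $J_aJ_{a'}$, $a\ne a'$, are again complex structures. This forces the tensors $b(J_a\cdot,J_a\cdot)$ to be almost orthogonal to each other, while each has a fixed correlation with $b$, against Bessel's inequality. In the actual proof, $b$ is replaced by a truncated expansion in spherical harmonics, so that no derivative of $f$ is needed.

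Several ingredients come from earlier work. The manifold is an infinite-dimensional version, with a rescaled bracket, of the solvable extensions \cite{Heintze,DR} of Kaplan's groups of Heisenberg type \cite{Kaplan}. Regularizing a rough isometry before using the Gauss equation is the method of Conti, De Lellis and Sz\'ekelyhidi \cite{CDS}, who need a H\"older exponent above $2/3$ for surfaces. Here the large dimension allows any modulus of continuity. Metric spaces with no uniform embedding into a Hilbert space go back to Enflo \cite{Enflo}. Kondo \cite{Kondo} gave singular CAT(0) spaces which contain expanders and so have no coarse embedding. Part (c) gives a smooth example, which is a Hilbert--Hadamard space in the sense of \cite{GWY}. Its proof compares central and horizontal increments through the Schr\"odinger representations, as Austin, Naor and Tessera \cite{ANT} did for the Heisenberg group. Theorem \ref{cone} is an adaptation of Nash's spirals \cite{Nash54}.

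\subsection{Consequence for constrained evolution problems}

One motivation of \cite{BV} is to regard equality constraints as defining a manifold. Conversely, a $C^2$ isometric embedding $f:M\to\K$ turns the manifold into a constraint. A second order expansion shows that $df$ sends proximal normals of $C$ to proximal normals of $f(C)$. Hence solutions of \eqref{sweep} on $M$ become solutions of a sweeping process in $\K$. This reduction is not available in general, even if $f$ is not required to be isometric.

\begin{cor}\label{corsweep}
Let $M$ be the manifold of Theorem \ref{main}, with $\eps<1$. Let $f:U\to\K$ be an immersion of a nonempty open subset, with uniformly continuous differential. Then there are a moving closed ball $C(t)\subset U$ and a solution $x$ of \eqref{sweep} such that $f\circ x$ does not solve the sweeping process by the sets $f(C(t))$.
\end{cor}

Section \ref{sec:pre} contains the definitions and the construction of $M$. In Section \ref{sec:tech} we establish three finite-dimensional estimates, the main one being an averaged Gauss equation (Proposition \ref{gauss}). The results above are proved in Section \ref{sec:proofs}.

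\section{Definitions and construction of the manifold}\label{sec:pre}

We refer to \cite{Lang} for Hilbert manifolds. Ours are smooth, separable and metrizable. Their metrics are smooth unless otherwise stated, and each $g_x$ defines the topology of the tangent space. We write $g_x(v)$ for $g_x(v,v)$, and $|df|^2$ for the field of quadratic forms $v\mapsto|df(x)v|^2$. A $C^1$ map $f$ is an isometric immersion if $|df|^2=g$, and a conformal immersion if $|df|^2=\lambda g$ with a positive function $\lambda$.

\begin{df}[Prox-regular set]
A closed set $S\subset\K$ is prox-regular if each of its points has a neighborhood $O$ such that, for some $\eta>0$,
\begin{equation}\label{hypo}
\langle\xi,w'-w\rangle\le\frac{|\xi|}{2\eta}|w'-w|^2\qquad\text{for } w,w'\in S\cap O,\ \xi\in\NN(S,w).
\end{equation}
Its length distance $\ell_S(w,w')$ is the infimum of the lengths of the curves joining $w$ and $w'$ in $S$.
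\end{df}

The metric projection $\mathrm P_S$ onto such a set is well defined and single-valued near $S$ \cite[Theorem 1.3]{PRT}. The next notion allows us to treat (a) and (b) together.

\begin{df}[Realizable metric]
A continuous metric $q$ on an open subset of $H$ is realizable near $p$ if there are a ball $B$ centered at $p$, a Hilbert space $\K$, a map $f:B\to\K$ and a bounded nondecreasing function $\beta$, with $\beta(0+)=0$, such that
\begin{equation}\label{real}
\Big|\,|f(y)-f(x)|-q_x(y-x)^{1/2}\Big|\le\beta(|y-x|)\,|y-x|\qquad\text{for } x,y\in B.
\end{equation}
\end{df}

\begin{lem}\label{lemreal}
If $f$ is an immersion with uniformly continuous differential near $p$, then $|df|^2$ is realizable near $p$. A smooth metric $g$ is realizable near $p$ if some map satisfies \eqref{ratio} on a neighborhood $U$ of $p$. This is the case, after shrinking $U$, if $(U,d)$ is isometric to a subset of $(S,\ell_S)$ with $S$ prox-regular.
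\end{lem}

\begin{proof}
The first assertion follows from the mean value inequality.

Near $p$, a smooth metric $g$ is Lipschitz and uniformly equivalent to the norm of $H$. Hence, uniformly on a small ball,
$$d(x,y)=\big(1+O(|y-x|)\big)\,g_x(y-x)^{1/2}.$$
Indeed the segment $[x,y]$ gives the upper bound. A curve which is shorter than this segment stays within $O(|y-x|)$ of $x$, and this gives the lower bound. So \eqref{ratio} implies \eqref{real} on a small ball.

Finally let $f:(U,d)\to(S,\ell_S)$ preserve distances. Let $y,y'\in\K$ be close to $f(p)$ and at distance at most $s<\eta$ from $S$. Adding the inequalities \eqref{hypo} for the normals $y-\mathrm P_Sy$ and $y'-\mathrm P_Sy'$, we get
$$(1-s/\eta)\,|\mathrm P_Sy-\mathrm P_Sy'|\le|y-y'|.$$
For $w,w'\in S$ close to $f(p)$, we project the segment $[w,w']$ onto $S$ and obtain
$$|w-w'|\le\ell_S(w,w')\le\frac{|w-w'|}{1-|w-w'|/\eta}.$$
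Thus $f$ satisfies \eqref{ratio} near $p$.
\end{proof}

We shall use twice the embedding associated with the Gaussian kernel \cite{Sch}. For $w$ in a Hilbert space, set
\begin{equation}\label{Phi}
\Phi(w):=e^{-|w|^2/2}\bigoplus_{k\ge0}\frac{w^{\otimes k}}{\sqrt{k!}},\qquad\text{so that}\qquad\langle\Phi(w),\Phi(w')\rangle=e^{-|w-w'|^2/2}.
\end{equation}
The map $\Phi$ is a smooth isometric immersion with values in a unit sphere.

\medskip
We now construct $M$. Consider the real Clifford algebra with generators $c_1,c_2,\dots$ and relations $c_ac_{a'}+c_{a'}c_a=-2\delta_{aa'}$. Let $V$ be its Hilbert completion, the monomials $c_{a_1}\cdots c_{a_k}$ ($k\ge0$, $a_1<\dots<a_k$) forming an orthonormal basis. Let $J_a$ be the left multiplication by $c_a$. It permutes the basis up to signs, so it is orthogonal, and
\begin{equation}\label{cliff}
J_a^*=-J_a,\qquad J_aJ_{a'}=-J_{a'}J_a\quad(a\ne a').
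\end{equation}
For a unit vector $x$, the vectors $J_ax$ are therefore orthonormal and orthogonal to $x$. By Bessel's inequality, the skew-symmetric bilinear map
$$\omega:V\times V\to\ell^2,\qquad\omega(x,y):=\big(\langle J_ax,y\rangle\big)_{a\ge1},$$
satisfies $|\omega(x,y)|\le|x|\,|y|$. For $\kappa>0$ we endow $H=\R\times V\times\ell^2$, with coordinates $(t,x,z)$, with the metric
\begin{equation}\label{metric}
g:=dt^2+e^{-2t}|dx|^2+e^{-4t}\,|dz-\kappa\,\omega(x,dx)|^2 .
\end{equation}

\begin{prop}\label{geom}
The manifold $M=(H,g)$ is metrically and geodesically complete, and a group of affine isometries acts transitively on it. Given $\eps>0$, its sectional curvatures lie in $[-4-\eps,-1+\eps]$ if $\kappa$ is small enough.
\end{prop}

\begin{proof}
Direct substitution shows that the maps
\begin{equation}\label{isom}
(t,x,z)\mapsto\big(t+s,\ x_0+e^sx,\ z_0+e^{2s}z+\kappa e^s\omega(x_0,x)\big)
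\end{equation}
preserve $g$, and they act transitively. A small closed ball around the origin is complete, and the unit speed geodesics issued from the origin exist for a uniform time. By homogeneity, both kinds of completeness follow.

For $\kappa=0$, the metric is a doubly warped product with flat fibers. Its curvature operator equals $-1$ on $\partial_t\wedge V$ and $V\wedge V$, equals $-2$ on $V\wedge\ell^2$, and equals $-4$ on $\partial_t\wedge\ell^2$ and $\ell^2\wedge\ell^2$. So its sectional curvatures lie in $[-4,-1]$. At the origin $g$ does not depend on $\kappa$, and the curvature tensor is a continuous polynomial in the first two derivatives of $g$. It therefore depends continuously on $\kappa$ in norm. We conclude by homogeneity.
\end{proof}

We fix such a $\kappa>0$, assuming as we may that $\eps<1$. By the Cartan--Hadamard theorem \cite[Chapter IX]{Lang}, all exponential maps are diffeomorphisms and all geodesics minimize length.

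Let $V_m\subset V$ be the span of the monomials in $c_1,\dots,c_m$. It has dimension $2^m$ and is invariant under $J_1,\dots,J_m$, while $J_aV_m\perp V_m$ for $a>m$. So $G_m:=V_m\times\R^m$ is a group for the law
$$(x,z)(x',z'):=(x+x',\,z+z'+\kappa\,\omega(x,x')).$$
We regard $G_m$ as a subset of $\{t=0\}\subset M$. By \eqref{isom}, left translations preserve $d$. We denote by $(e_a)$ the canonical basis of $\ell^2$.

\section{Technical preliminaries about spheres and nilpotent groups}\label{sec:tech}

Let $E$ be a Euclidean space of even dimension $n\ge4$, and $\sigma$ the uniform probability on its unit sphere. A \emph{complex structure} on $E$ is an orthogonal map $P$ with $P^*=-P$. A \emph{random} complex structure is the conjugate of a fixed one by a Haar distributed orthogonal map, and $\E_P$ denotes the corresponding expectation. For a unit vector $x$, the vector $Px$ is then uniformly distributed on the unit sphere of $x^\perp$. Hence
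$$\E_P[Px\otimes Px]=\frac{I-x\otimes x}{n-1}.$$
Let $\Sym(E)$ be the space of traceless symmetric $2$-tensors. Each $P\otimes P$ acts on it as a self-adjoint involution, and by linearity
\begin{equation}\label{mean}
\E_P[P\otimes P]=-\frac1{n-1}\,\mathrm{Id}\quad\text{on }\Sym(E).
\end{equation}

Let $q$ be a continuous metric on a ball $B=B(0,r_0)\subset H$, and let $0<r<r_0$. For a subspace $E\subset H$ as above and a complex structure $P$ on $E$, we set
$$\En(P):=\int q_{rx}(Px)\,d\sigma(x),\qquad\overline\En:=\E_P\,\En(P).$$
These quantities depend only on the metric. The next statement expresses them in terms of a realization, with an error which is uniform in the dimension.

\begin{prop}[Averaged Gauss equation]\label{gauss}
Assume that $q_x(v)\le L^2|v|^2$ on $B$ and that $f:B\to\K$ satisfies \eqref{real}. There is a sequence $\eta_K\to0$, depending only on $L$, $r$ and $\beta$, with the following property. For every $E$ as above, there are a Hilbert space $W$ and vectors $b_K\in\Sym(E)\otimes W$, $K\ge2$, such that:
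\begin{itemize}
\item[(i)] $\|b_K\|^2\le KL^2$;
\item[(ii)] for every operator $T$ on $\Sym(E)$, acting on the first factor, $\|Tb_K\|$ is nondecreasing in $K$;
\item[(iii)] for every complex structure $P$ on $E$,
$$\Big|\langle(P\otimes P)b_K,b_K\rangle-\big(\overline\En-\En(P)\big)\Big|\le\eta_K+\frac{KL^2}{n-1}.$$
\end{itemize}
\end{prop}

\begin{proof}
The function $u(x):=f(rx)/r$ is continuous on the unit sphere of $E$. We work in $L^2(\sigma;\K)$. A complex structure $P$ defines a group of isometries $U_\theta u:=u\circ e^{\theta P}$ of this space. For a unit vector $x$ and $\theta>0$ we have $|e^{\theta P}x-x|\le\theta$ and $|e^{\theta P}x-x-\theta Px|\le\theta^2/2$. So \eqref{real} gives
\begin{equation}\label{quot}
\Big|\theta^{-1}\|U_\theta u-u\|-\En(P)^{1/2}\Big|\le\beta_1(\theta):=\beta(r\theta)+L\theta/2 .
\end{equation}

\mb{\bf Step 1:} Expansion in spherical harmonics.\\
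Write $u=\sum_{k\ge0}u_k$, with $u_k$ a $\K$-valued spherical harmonic of degree $k$. This orthogonal decomposition is preserved by $U_\theta$. Recall that the scalar harmonics of degree $k$ are the functions $x\mapsto\langle A,x^{\otimes k}\rangle$ with $A$ symmetric and traceless. The squared $L^2$ norm of such a function is $|A|^2$ times a constant depending only on $n$ and $k$ \cite[Chapter 5]{ABR}. After normalization, we may thus identify $u_k$ isometrically with a tensor of $E^{\otimes k}\otimes\K$ which is symmetric and traceless in its first $k$ factors.

On these tensors, the generator $\partial_P$ of $U_\theta$ is $-\sum_{i=1}^kP^{(i)}$, where $P^{(i)}$ is $P$ acting on the $i$-th factor. Since $P$ is orthogonal and skew-symmetric, and $u_k$ is symmetric,
$$\|\partial_Pu_k\|^2=k\|u_k\|^2-k(k-1)\langle P^{(1)}P^{(2)}u_k,u_k\rangle .$$
We take $W:=\bigoplus_{k\ge2}E^{\otimes(k-2)}\otimes\K$ and
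$$b_K:=\bigoplus_{2\le k\le K}\sqrt{k(k-1)}\;u_k,\qquad A_K:=\sum_{k\le K}k\|u_k\|^2 .$$
Property (ii) is clear. Moreover, using \eqref{mean} for the second identity,
\begin{gather}
\En_K(P):=\sum_{k\le K}\|\partial_Pu_k\|^2=A_K-\langle(P\otimes P)b_K,b_K\rangle,\label{id1}\\
\E_P\,\En_K(P)=A_K+\frac{\|b_K\|^2}{n-1}.\label{id2}
\end{gather}

\mb{\bf Step 2:} The high degrees are negligible.\\
We have $\|U_\theta u-u\|^2\ge\sum_{k\le K}\|U_\theta u_k-u_k\|^2$. Letting $\theta\to0$ in \eqref{quot}, we obtain $\En_K(P)\le\En(P)\le L^2$. By \eqref{id2}, $A_K\le L^2$ for every $K$. This proves (i), and also
$$\sum_{k>K}\|u_k\|^2\le L^2/K.$$
Splitting $u$ at degree $K$, we deduce
$$\|U_\theta u-u\|\le\theta\,\En_K(P)^{1/2}+2LK^{-1/2}.$$
We choose $\theta=K^{-1/4}$ and use \eqref{quot} again. For every $P$, this gives
$$0\le\En(P)-\En_K(P)\le\eta_K:=2L\big(\beta_1(K^{-1/4})+2LK^{-1/4}\big).$$
Hence $\overline\En-\En(P)$ differs by at most $\eta_K$ from the difference of \eqref{id2} and \eqref{id1}. Together with (i), this is (iii).
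\end{proof}

The second estimate will give part (c) of Theorem \ref{main}. Right translations of $G_m$ preserve the Lebesgue measure. We write $\tau_hu(p):=u(ph)$.

\begin{lem}\label{poinc}
Let $s,\delta>0$ and $m\ge s^2/(16\kappa^2\delta^4)$. Every square integrable function $u$ on $G_m$, with values in a Hilbert space, satisfies
$$\frac1m\sum_{a=1}^m\|\tau_{(0,se_a)}u-u\|^2\le256\int\|\tau_{(\delta y,0)}u-u\|^2\,d\sigma(y),$$
where $\sigma$ is the uniform probability on the unit sphere of $V_m$.
\end{lem}

\begin{proof}
Let $\hat u_\mu$, $\mu\in\R^m$, be the unitary Fourier transform of $u$ in the variable $z$. It is a function of $x\in V_m$. Put $J_\mu:=\sum_a\mu_aJ_a$. Then $\tau_{(0,z)}$ becomes the multiplication by $e^{i\langle\mu,z\rangle}$, and $\tau_{(\delta y,0)}$ becomes the unitary operator
$$\pi_\mu(y)\xi(x):=e^{i\kappa\delta\langle J_\mu x,y\rangle}\xi(x+\delta y).$$
These operators satisfy $\pi_\mu(y)\pi_\mu(y')=e^{2i\kappa\delta^2\langle J_\mu y,y'\rangle}\pi_\mu(y')\pi_\mu(y)$. By the triangle inequality,
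\begin{equation}\label{comm}
\big|e^{2i\kappa\delta^2\langle J_\mu y,y'\rangle}-1\big|\,\|\xi\|\le2\|\pi_\mu(y)\xi-\xi\|+2\|\pi_\mu(y')\xi-\xi\|.
\end{equation}

Fix $\mu\ne0$, let $\alpha(\mu):=\min(1,2\kappa\delta^2|\mu|)$, and choose $\theta$ with $2\kappa\delta^2|\mu|\sin\theta=\alpha(\mu)$. By \eqref{cliff}, $J_\mu/|\mu|$ is a complex structure. So the map
$$y\mapsto y':=\cos\theta\;y+\sin\theta\;J_\mu y/|\mu|$$
preserves $\sigma$. With this choice the phase in \eqref{comm} equals $\alpha(\mu)$, and $|e^{i\alpha}-1|\ge\alpha/2$ for $\alpha\in[0,1]$. Squaring and integrating in $y$, we get
$$\alpha(\mu)^2\|\xi\|^2\le64\int\|\pi_\mu(y)\xi-\xi\|^2\,d\sigma(y).$$
On the other hand, the assumption on $m$ gives
$$\frac1m\sum_{a=1}^m|e^{is\mu_a}-1|^2\le\min\Big(4,\frac{s^2|\mu|^2}m\Big)\le4\alpha(\mu)^2 .$$
It remains to take $\xi=\hat u_\mu$, to integrate in $\mu$ and to apply Plancherel's theorem.
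\end{proof}

The last estimate is needed only for Theorem \ref{generic}.

\begin{lem}\label{random}
For every large even $n$, with $m:=n/2$, there are complex structures $P_1,\dots,P_m$ on $\R^n$ such that
$$\sum_{a=1}^m\langle P_ax,v\rangle^2\le144\,|x|^2|v|^2\quad\text{for all }x,v,$$
and such that $\frac1m\sum_aP_a\otimes P_a$ has norm at most $2n^{-1/4}$ on $\Sym(\R^n)$.
\end{lem}

\begin{proof}
We take independent random complex structures. For unit vectors $x,v$, the uniform distribution of $P_ax$ on the sphere of $x^\perp$ gives $\E\,e^{s\langle P_ax,v\rangle}\le e^{s^2/(2(n-1))}$. Hence, for a unit vector $\mu\in\R^m$, the probability that $\sum_a\mu_a\langle P_ax,v\rangle>6$ is at most $e^{-18(n-1)}$. Take $\frac16$-nets of the three unit spheres, with at most $13^{5n/2}\le e^{7n}$ triples in all. With probability tending to $1$, the trilinear form is at most $6$ on all these triples. Its norm is then at most $12$, which is the first inequality.

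The matrix Hoeffding inequality \cite[Theorem 1.3]{Tropp} applies to $m$ independent centered self-adjoint $D\times D$ matrices of norm at most $2$. It states that their average has norm at least $s$ with probability at most $2De^{-ms^2/32}$. We use it for the operators $P_a\otimes P_a-\E_P[P\otimes P]$, with $D\le n^2$ and $s=n^{-1/4}$. By \eqref{mean}, the second property also holds with probability tending to $1$.
\end{proof}

\section{Embeddings of a Hilbert manifold}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main}]
The geometric properties are given by Proposition \ref{geom}. By Lemma \ref{lemreal}, parts (a) and (b) follow from this claim: \emph{no metric $q=\lambda g$, with $\lambda$ continuous and positive, is realizable near any point.}

Assume the contrary. Using the affine isometries \eqref{isom}, we may suppose that the point is the origin. After shrinking the ball $B$, we have $\lambda\ge\lambda_0>0$ and $q_x(v)\le L^2|v|^2$ on $B$. We fix $r$ smaller than the radius of $B$ and apply Proposition \ref{gauss} with $E=V_m$, so that $n=2^m$. The vectors $b_K$ depend on $m$, but $\eta_K$ does not. Below, $o(1)$ denotes a quantity which tends to $0$ as $m\to\infty$, for fixed $K$ and uniformly in $P$.

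\mb{\bf First step:} Computation of the energies.\\
Let $c:=\kappa^2r^2$. For unit vectors $x,v\in V_m$, formula \eqref{metric} reads
$$g_{rx}(v)=1+c\sum_{a=1}^m\langle J_ax,v\rangle^2 .$$
Let $\bar\lambda:=\int\lambda(rx)\,d\sigma(x)\in[\lambda_0,L^2]$. Since the $J_ax$ are orthonormal in $x^\perp$, we have
$$\En(P)\ge\bar\lambda\ \text{ for all }P,\qquad\En(J_a)=\bar\lambda(1+c),\qquad\overline\En=\bar\lambda\Big(1+\frac{cm}{2^m-1}\Big).$$
Proposition \ref{gauss}(iii) then yields
\begin{align}
\langle(P\otimes P)b_K,b_K\rangle&\le\eta_K+o(1)&&\text{for every complex structure }P,\label{allP}\\
\langle(J_a\otimes J_a)b_K,b_K\rangle&\le-\lambda_0c+\eta_K+o(1)&&\text{for }1\le a\le m.\label{Ja}
\end{align}

\mb{\bf Second step:} Use of the anticommutation.\\
Let $T_a:=J_a\otimes J_a$ and $T:=\frac1m\sum_{a=1}^mT_a$. The $T_a$ are self-adjoint involutions. For $a\ne a'$, the map $P=J_aJ_{a'}$ is a complex structure by \eqref{cliff}, and $T_aT_{a'}=P\otimes P$. So \eqref{allP} and Proposition \ref{gauss}(i) give, for every $K'$,
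$$\|Tb_{K'}\|^2=\frac1{m^2}\sum_{a,a'}\langle T_aT_{a'}b_{K'},b_{K'}\rangle\le\frac{K'L^2}m+\eta_{K'}+o(1).$$
Fix $K$. By Proposition \ref{gauss}(ii), $\limsup_m\|Tb_K\|^2\le\eta_{K'}$ for every $K'\ge K$. Letting $K'\to\infty$, we obtain
$$\lim_{m\to\infty}\|Tb_K\|=0.$$

\mb{\bf Third step:} End of the proof of (a) and (b).\\
Since $\|b_K\|^2\le KL^2$, it follows that $\langle Tb_K,b_K\rangle\to0$ as $m\to\infty$. Averaging \eqref{Ja} over $a$, we get $\lambda_0c\le\eta_K$ for every $K$. This contradicts $\eta_K\to0$ and proves the claim.

\mb{\bf Fourth step:} Proof of (c).\\
A permutation of finitely many generators $c_a$ induces an orthogonal map of $V$ which permutes the $J_a$ by conjugation. Combined with the same permutation of the coordinates of $z$, it is an isometry of $M$. Hence the distance from the origin to $(0,0,se_a)$ does not depend on $a$. This distance is continuous in $s$. It tends to infinity with $s$, because along a curve of length $l$ issued from the origin we have
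$$|t|\le l,\qquad|x|\le le^l,\qquad|z|\le(l+\kappa l^2)e^{2l}.$$
So we can choose $s>0$ such that it equals $R$. By left invariance, for $p\in G_m$, $a\le m$ and a unit vector $y\in V_m$,
$$d\big(p,p(0,se_a)\big)=R,\qquad d\big(p,p(\delta y,0)\big)\le\delta .$$

Let $\rho$ be the infimum and $\Delta$ the supremum in (c). We may assume $\Delta<\infty$ and $\rho>2\Delta$. Fix $m$ as in Lemma \ref{poinc}. Partition $G_m$ into countably many Borel sets of $d$-diameter at most $\delta$, and replace $F$ on each of them by one of its values there. The resulting map $F'$ is measurable and $|F'-F|\le\Delta$. Therefore
$$|F'(p(0,se_a))-F'(p)|\ge\rho-2\Delta,\qquad|F'(p(\delta y,0))-F'(p)|\le3\Delta .$$

Let $\Omega_j:=\{|x|\le j,\ |z|\le j^2\}\subset G_m$. As $j\to\infty$, the symmetric difference of $\Omega_jh$ and $\Omega_j$ has measure $o(|\Omega_j|)$, uniformly for $h$ in a bounded set. For $\nu>0$, we apply Lemma \ref{poinc} to
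$$u:=|\Omega_j|^{-1/2}\,\mathbf 1_{\Omega_j}\,\Phi(\nu F')$$
and let $j\to\infty$. By \eqref{Phi}, we obtain
$$1-e^{-\nu^2(\rho-2\Delta)^2/2}\le256\,\big(1-e^{-9\nu^2\Delta^2/2}\big).$$
Dividing by $\nu^2$ and letting $\nu\to0$ gives $\rho-2\Delta\le48\Delta$, that is, $\rho\le50\Delta$.

If $F$ is uniformly continuous, we let $\delta\to0$ and find $\rho=0$ for every $R$. So $F$ is not a uniform embedding. If $\Delta$ is finite for $\delta=1$, then $\rho$ stays bounded as $R\to\infty$. So $F$ is not a coarse embedding.
\end{proof}

\begin{rem}
For each $m$, the first three steps use only the restriction of $f$ to $V_m$. They therefore apply to a sequence of maps with a common function $\beta$. Thus the finite-dimensional submanifolds $\R\times V_m\times\R^m$, which all embed by Nash's theorem, have no isometric immersions whose differentials are uniformly equicontinuous on a ball of fixed radius.
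\end{rem}

\begin{proof}[Proof of Corollary \ref{corsweep}]
Assume that $f$ sends every solution for a moving ball to a solution. Let $p\in U$, and let $\gamma$ be a unit speed geodesic with $\gamma(0)=p$. For small $\rho>0$ and $t\in[0,\rho]$, the closed ball $C(t)$ of center $\gamma(t+\rho)$ and radius $\rho$ lies in $U$. Its nearest point to $\gamma(t-s)$, $s>0$, is $\gamma(t)$. So $\gamma$ solves \eqref{sweep}.

By Gauss's lemma, the tangent space to $\partial C(t)$ at $\gamma(t)$ is $\dot\gamma(t)^\perp$. A proximal normal to a set is orthogonal to every $C^1$ curve of that set passing through the base point. Hence, for almost every $t$,
$$\langle df\,\dot\gamma(t),df\,w\rangle=0\qquad\text{for all }w\perp\dot\gamma(t).$$
By continuity this holds at $t=0$. Since $\dot\gamma(0)$ is arbitrary, $df(p)$ preserves orthogonality, and so it is a positive multiple of an isometry. Thus $f$ is conformal, which contradicts Theorem \ref{main}(a).
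\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Write $H$ as an orthogonal sum of subspaces $E_n$ of dimension $n$, where $n$ runs over the large even integers. On $E_n$, choose complex structures $P_{n,a}$, $1\le a\le n/2$, as in Lemma \ref{random}. For $p\in H$ and $g\in\mathcal F$, let $Q(x,v):=\frac12\frac{d^2}{dr^2}\big|_{r=0}\,g_{p+rx}(v)$. Integrating over the unit sphere of $E_n$, define
$$\Lambda_{p,n}(g):=\frac2n\sum_a\int Q(x,P_{n,a}x)\,d\sigma-\E_P\int Q(x,Px)\,d\sigma .$$
Then $\Lambda_p(g):=\limsup_n|\Lambda_{p,n}(g)|$ is a continuous seminorm on $\mathcal F$.

\mb{\bf First step:} If $g\in\mathcal G$ is realizable near $p$, then $\Lambda_p(g)=0$.\\
We apply Proposition \ref{gauss} to $q=g_{p+\cdot}$ and $E=E_n$, with $r$ small. By (i), (iii) and Lemma \ref{random},
$$\Big|\frac2n\sum_a\En(P_{n,a})-\overline\En\Big|\le2n^{-1/4}KL^2+\eta_K+\frac{KL^2}{n-1}.$$
As $K$ is arbitrary, the left side tends to $0$ when $n\to\infty$.

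Now expand $g_{p+rx}(Px)$ in powers of $r$. The integral of the constant term does not depend on $P$, because $P$ preserves $\sigma$. The linear term is odd in $x$. So the left side equals $|r^2\Lambda_{p,n}(g)+O(r^3)|$, uniformly in $n$. Hence $\Lambda_p(g)=O(r)$, and we let $r\to0$.

\mb{\bf Second step:} The seminorm $\Lambda_p$ is not zero.\\
Let $x_n$ denote the component of $x$ in $E_n$, and set
$$Q_0(x,v):=\sum_n\sum_a\langle P_{n,a}x_n,v_n\rangle^2\le144\,|x|^2|v|^2 .$$
Let $\chi$ be a smooth compactly supported function on $\R$, equal to $1$ near $0$. The field $h_{p+x}:=\chi(|x|^2)\,Q_0(x,\cdot)$ belongs to $\mathcal F$. For a unit vector $x\in E_n$ we have $Q_0(x,P_{n,a}x)\ge1$ and $\E_P\,Q_0(x,Px)=\frac n{2(n-1)}$. Thus $\Lambda_p(h)\ge1/2$.

\mb{\bf Third step:} Conclusion.\\
The kernel of $\Lambda_p$ is a proper closed subspace of $\mathcal F$, so $\{\Lambda_p>0\}$ is open and dense. We intersect these sets over a countable dense set of points $p$. By Baire's theorem, this gives a dense $G_\delta$ subset of $\mathcal G$. The set of points near which a metric is realizable is open, so for these metrics it is empty. Lemma \ref{lemreal} ends the proof.
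\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Let $(M,g)$ now be any separable Riemannian Hilbert manifold.

\mb{\bf First step:} An adapted partition of unity.\\
Let $h$ be a smooth metric on $M$. Around each point there is a bounded chart $\phi$ such that $\frac14h\le|d\phi|^2\le\frac23h$. Indeed a linear change of coordinates gives $|d\phi|^2=h/2$ at the point, and we then shrink the domain. A small radial bump in this chart gives a smooth function $\theta:M\to[0,\pi/2]$. It is supported in the chart, equals $\pi/2$ near the point, and $|d\theta|_h$ is bounded.

We select countably many pairs $(\phi_i,\theta_i)$ such that the interiors of the sets $\{\theta_i=\pi/2\}$ cover $M$, and we put
$$\chi_i:=\sin\theta_i\prod_{j<i}\cos\theta_j .$$
This family is locally finite, $\sum_i\chi_i^2=1$, and each $|d\chi_i|_h$ is bounded.

\mb{\bf Second step:} Realization of a fixed fraction of $h$.\\
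With $\Phi$ given by \eqref{Phi} and constants $\nu_i>0$, consider the smooth map
$$u:=\bigoplus_i\nu_i^{-1}\chi_i\,\Phi(\nu_i\phi_i),$$
which takes its values in a separable Hilbert space. Since $\Phi$ is isometric and $|\Phi|=1$,
$$|du|^2=\sum_i\chi_i^2|d\phi_i|^2+\sum_i\nu_i^{-2}(d\chi_i)^2,\qquad|u|^2=\sum_i\nu_i^{-2}\chi_i^2 .$$
Given $\delta>0$, we can therefore choose the $\nu_i$ so large that
\begin{equation}\label{stage}
\tfrac14h\le|du|^2\le\tfrac34h\qquad\text{and}\qquad|u|\le\delta .
\end{equation}

\mb{\bf Third step:} Iteration.\\
Apply the first step to $g$, and set $w:=\bigoplus_i\delta_i(\chi_i,\chi_i\phi_i)$, with $\delta_i>0$ so small that $|dw|^2\le g/2$. The map $w$ is a homeomorphism onto its image. Indeed, if $w(p_j)\to w(p)$ and $\chi_i(p)\ne0$, then $p_j$ eventually lies in the $i$-th chart and $\phi_i(p_j)\to\phi_i(p)$.

Let $h_0:=g-|dw|^2$. Given $h_k$, choose $u_k$ satisfying \eqref{stage} with $h=h_k$ and $\delta=2^{-k}$, and let $h_{k+1}:=h_k-|du_k|^2$. This is again a smooth metric, and $h_k\le(3/4)^kg$. Define
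$$f:=w\oplus u_0\oplus u_1\oplus\cdots .$$
Since $\sum_{j\ge k}|du_j|^2=h_k$, the partial sums and their differentials converge locally uniformly. So $f$ is of class $C^1$ and $|df|^2=g$. Its first component makes it a homeomorphism onto its image. Hence $f$ is a $C^1$ isometric embedding into a separable Hilbert space.
\end{proof}

\end{document}
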